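\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claimd}{Claim}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\NN{\mathcal N}

\title{Accelerated invasions along a line of anomalous diffusion\\ with degenerate reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the road-field system
$$\begin{cases}
u_t+(-\partial_{xx})^su=\mu(v|_{y=0}-u), & x\in\R,\\
v_t-\Delta v=f(v), & x\in\R,\ y>0,\\
-v_y=\nu(u-v), & x\in\R,\ y=0,
\end{cases}$$
where $s\in(0,1)$. It describes a population that reproduces in a half-plane and performs L\'evy flights on its boundary. For Fisher-KPP reactions the invasion along the boundary is known to be exponentially fast. We determine what happens under a weak Allee effect or an ignition threshold.

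If $f(v)\sim rv^\beta$ with $\beta>1$, the invasion accelerates if and only if $\gamma:=\frac{\beta+1}{4s(\beta-1)}>1$. For front like data, all level sets are then located at $(c_*+o(1))t^\gamma$, and $c_*$ is given by a blow-up threshold for a one-dimensional heat equation. If $f$ is of ignition type, the critical order is $s=\frac14$. The front has finite speed for $s>\frac14$, it is located at $(c_\theta+o(1))t^{1/(4s)}$ for $s<\frac14$, and it is asymptotic to an explicit multiple of $t\log^2t$ for $s=\frac14$.
\end{abstract}

\tableofcontents

\section{Introduction}

Invasive species and epidemics often advance along roads and rivers faster than across the surrounding land. To quantify this effect, Berestycki, Roquejoffre and Rossi \cite{BRR} coupled a reaction diffusion equation in a half-plane, the field, with a diffusion equation on its boundary, the road. Since transport on a road involves long trips, Berestycki, Coulon, Roquejoffre and Rossi \cite{BCRR} then replaced the diffusion on the road by a fractional Laplacian. Without mortality on the road, and after normalising the density there, their model reads
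\begin{equation}\label{rf}
\begin{cases}
u_t-\D u=\mu\,(v(t,x,0)-u), & t>0,\ x\in\R,\\
v_t-\Delta v=f(v), & t>0,\ x\in\R,\ y>0,\\
-v_y(t,x,0)=\nu\,(u-v(t,x,0)), & t>0,\ x\in\R.
\end{cases}
\end{equation}
Here $\mu,\nu>0$ are exchange rates, $s\in(0,1)$, and
$$\D u(x)=\textnormal{P.V.}\int_\R\frac{u(x')-u(x)}{|x-x'|^{1+2s}}\,dx'$$
is a multiple of $-(-\partial_{xx})^su$. Other positive diffusion coefficients can be removed by scaling.

For a Fisher-KPP nonlinearity, it is proved in \cite{BCRR} that the invasion along the road is exponentially fast for every $s$. An algebraic correction to the exponential rate was computed in \cite{CR}. Both works rest on the linearisation at zero, which says nothing about the position of the front when $f'(0)=0$. Ignition nonlinearities have been considered for roads with classical diffusion \cite{D}, where acceleration does not occur.

Degenerate reactions are much better understood for the scalar equation
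\begin{equation}\label{scalar}
u_t+(-\Delta)^su=f(u).
\end{equation}
In the KPP case its level sets move exponentially fast \cite{CaR}. If $f(u)\sim u^\beta$ with $\beta>1$, travelling fronts exist exactly when $\frac{\beta}{2s(\beta-1)}\le1$ \cite{GH}. In the opposite case, Coville, Gui and Zhao \cite{CGZ} bounded the level sets by $Ct^{\beta/(2s(\beta-1))}$. Matching lower bounds were found by Zhang and Zlato\v s \cite{ZZ} and by Bouin, Coville and Legendre \cite{BCL1}. For ignition nonlinearities, fronts exist when $s>\frac12$ \cite{MRS}, and the level sets move like $t^{1/(2s)}$ when $s<\frac12$ \cite{ZZ}; see also \cite{BCL2}.

These results do not carry over to \eqref{rf}. An individual who lands far ahead on the road cannot reproduce there, and once in the field it comes back to the road less and less often. This raises the following question: \emph{can a single line of anomalous diffusion accelerate a population that hardly grows at low density, and if so, at what rate?} To our knowledge this was open for every nonlinearity with a weak Allee effect or an ignition threshold. We answer it for all $s\in(0,1)$, and we identify the leading constants.

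\subsection{Main results}

\begin{assumption}[Degenerate nonlinearity]\label{a1}
The function $f$ is Lipschitz on $[0,1]$, satisfies $f(0)=f(1)=0$, and is of one of two types.
\begin{itemize}
\item[(A)] \emph{Weak Allee effect:} $f>0$ on $(0,1)$, and $f(v)/v^\beta\to r$ as $v\to0^+$, for some $r>0$ and $\beta>1$. In this case we put $\theta=0$.
\item[(I)] \emph{Ignition:} $f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$, for some $\theta\in(0,1)$.
\end{itemize}
We extend $f$ by zero outside $[0,1]$.
\end{assumption}

\begin{assumption}[Front like data]\label{a2}
The initial data $u_0,v_0$ are uniformly continuous, take values in $[0,1]$ and vanish for $x\ge0$. There are $\theta_1\in(\theta,1)$ and $x_1<0$ such that $v_0\ge\theta_1$ for $x\le x_1$.
\end{assumption}

The linear part of \eqref{rf} generates a Markov semigroup, described in Section \ref{s4}. A contraction argument therefore gives a unique global solution with values in $[0,1]$. It is uniformly continuous, and classical for $t>0$ by the usual Schauder estimates. For $\lambda\in(0,1)$ we follow both ends of the level set,
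$$x_\lambda^-(t)=\inf\{x:u(t,x)\le\lambda\},\qquad x_\lambda^+(t)=\sup\{x:u(t,x)\ge\lambda\}.$$
The results below also hold, with the same proofs, for the level sets of $v(t,\cdot,y)$ at any fixed $y$. We write
$$\kappa=\frac\nu\mu,\qquad a=\frac1{\beta-1},\qquad b=a+\frac12,\qquad \gamma=\frac b{2s}=\frac{\beta+1}{4s(\beta-1)}.$$
Our first result describes when the road fails to accelerate the invasion.

\begin{theorem}[Finite speed]\label{t1}
Let {\bf Assumptions \ref{a1}} and {\bf \ref{a2}} hold, with either (A) and $\gamma\le1$, or (I) and $s>\frac14$. There is $C>0$ such that, for every $\lambda\in(0,1)$ and all large $t$,
$$C^{-1}t\le x^-_\lambda(t)\le x^+_\lambda(t)\le Ct.$$
\end{theorem}

When $\gamma>1$, the front is governed by the problem
\begin{equation}\label{lim}
W_\tau=W_{yy}+rW^\beta\quad(y>0),\qquad -W_y(\tau,0)=g(\tau),\qquad W(0,\cdot)=0.
\end{equation}
Put $G(\tau)=(1-\tau^\gamma)^{-2s}$. Let $q_*$ be the supremum of the numbers $q>0$ for which the solution of \eqref{lim} with $r=1$ and $g=qG$ is bounded on $[0,\tau]\times\R_+$ for every $\tau<1$. It depends only on $s$ and $\beta$, and we will see that $0<q_*<\infty$.

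\begin{theorem}[Weak Allee effect]\label{t2}
Let {\bf Assumptions \ref{a1}} and {\bf \ref{a2}} hold, with (A) and $\gamma>1$. For every $\lambda\in(0,1)$,
$$\lim_{t\to\infty}\frac{x_\lambda^\pm(t)}{t^\gamma}=c_*:=\left(\frac{\kappa\,r^a}{2s\,q_*}\right)^{\frac1{2s}}.$$
\end{theorem}

For ignition nonlinearities the constant is probabilistic. Let $S$ be the stable process with generator $\D$, and put $\bar S(h)=\sup_{[0,h]}(-S)$. Let $\ell$ be the running maximum of $\sqrt2$ times an independent standard Brownian motion. For $s<\frac14$ we define
\begin{equation}\label{Xi}
\Xi=\sup_{0<\tau\le1}\frac{\bar S(\kappa\ell_\tau)}{1-(1-\tau)^{1/(4s)}},\qquad c_\theta=\inf\{c>0:\P(\Xi>c)\le\theta\}.
\end{equation}

\begin{theorem}[Ignition]\label{t3}
Let {\bf Assumptions \ref{a1}} and {\bf \ref{a2}} hold, with (I).
\begin{itemize}
\item[(a)] If $s<\frac14$, then $0<c_\theta<\infty$, and $t^{-1/(4s)}x^\pm_\lambda(t)\to c_\theta$ for every $\lambda\in[\theta,1)$. For $\lambda<\theta$, this ratio stays between two positive constants for large $t$.
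\item[(b)] If $s=\frac14$, then for every $\lambda\in(0,1)$,
$$\lim_{t\to\infty}\frac{x_\lambda^\pm(t)}{t\log^2t}=\frac{4\nu^2}{\pi\mu^2\log^2(1-\theta)}.$$
\end{itemize}
\end{theorem}

These three theorems cover all values of the parameters. In the picture below, the solid curve is $\gamma=1$ and the dashed one is the threshold for \eqref{scalar}. Between the two, L\'evy flights accelerate the invasion if they are available everywhere, but not if they are confined to the road.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[->] (0,0)--(8.6,0) node[right]{$s$};
\draw[->] (0,0)--(0,4.3) node[left]{$\beta$};
\draw[thick,domain=0.35:1,samples=80,variable=\t] plot ({8*\t},{1.6/(4*\t-1)});
\draw[dashed,domain=0.6:1,samples=80,variable=\t] plot ({8*\t},{0.8/(2*\t-1)});
\draw[dotted] (2,0)--(2,4); \draw[dotted] (8,0)--(8,4);
\node[below] at (2,0){$\frac14$}; \node[below] at (4,0){$\frac12$};
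\node[below] at (8,0){$1$}; \node[left] at (0,0){$1$};
\node at (2,0.9){$x_\lambda(t)\sim c_*t^{\gamma}$};
\node at (6.6,3){$x_\lambda(t)\asymp t$};
\end{tikzpicture}
\end{center}

The same thresholds and rates apply to localised data, which is the setting of \cite{BCRR}. Let $\Gamma(t)$ denote the rate found above: $t$, $t^\gamma$, $t^{1/(4s)}$ or $t\log^2(e+t)$, according to the case.

\begin{corollary}[Compactly supported data]\label{cor}
Let {\bf Assumption \ref{a1}} hold. Let $u_0,v_0$ be continuous and compactly supported, with values in $[0,1]$, and suppose that $(u,v)\to(1,1)$ locally uniformly. For every $\lambda\in(0,1)$ there is $C$ such that, for large $t$,
$$\{|x|\le C^{-1}\Gamma(t)\}\subset\{x:u(t,x)\ge\lambda\}\subset\{|x|\le C\Gamma(t)\}.$$
In case (I) with $s=\frac14$, both constants can be taken arbitrarily close to the one in {\bf Theorem \ref{t3}}(b).
\end{corollary}

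By {\bf Proposition \ref{inv}} below, the convergence to $(1,1)$ holds as soon as $v_0$ exceeds some $\theta'>\theta$ on a large enough disc.

\subsection{Further comments}

Our starting point is the idea of \cite{CGZ}, which goes back to \cite{AC} for integrable kernels. Long jumps serve only to create an algebraic tail, and the reaction then amplifies this tail at each position separately. Accordingly, the supersolution in \cite{CGZ} is a plateau followed by a solution of $w'=Cw^\beta$ with algebraically decaying data.

We keep this scheme, but the dynamics at a fixed position $x$ is now a partial differential equation in $y$. The invaded part of the road supplies a flux of order $x^{-2s}$. In time $t$ this flux spreads over a layer of depth $\sqrt t$, so it produces a density $\sqrt t\,x^{-2s}$. The reaction takes over when this density reaches $t^{-a}$, which gives $x\approx t^\gamma$. To obtain the constant we use the exact flux emitted by a front at $ct^\gamma$, and require that \eqref{lim} blow up just when this front arrives. The fact that this blow-up is complete is an elementary instance of a phenomenon found by Baras and Cohen \cite{BC}.

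In the ignition case the equation is linear ahead of the front, and we estimate the tail through the underlying Markov process. At $s=\frac14$ the estimate follows the classical principle of a single large jump.

We do not construct travelling fronts in the regime of {\bf Theorem \ref{t1}}, and we do not describe the invaded set far from the road.

Section \ref{s2} contains the upper bounds in Theorems \ref{t1} and \ref{t2}, and Section \ref{s3} the lower bounds. Theorem \ref{t3} is proved in Section \ref{s4}, and Corollary \ref{cor} in Section \ref{s5}.

\section{Upper bound on the position of the level sets}\label{s2}

We use the comparison principle in the following form. Let $\bar u,\bar v$ be continuous with values in $[0,1]$. Suppose that $\bar u$ is smooth and satisfies the first line of \eqref{rf} with $\ge$ wherever $\bar u<1$. Suppose that $\bar v$ is smooth and satisfies the other two lines with $\ge$ wherever $\bar v<1$. If $(\bar u,\bar v)$ lies above $(u,v)$ initially, then it does so at all later times. The usual proof applies, since the solution can exceed the barrier only where the barrier is below $1$.

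\medskip
\noindent\emph{An explicit profile.} Let $k=\frac12\min\{a,1\}$, and for $\sigma>0$ put
$$H(\sigma,y)=\sigma^{-a}\big(1+ke^{-y/\sqrt\sigma}\big).$$
Then $\sigma^{-a}\le H\le2\sigma^{-a}$ and $|\partial_\sigma^jH|\le C\sigma^{-a-j}$ for $j=1,2$. Since $(1+z/2)e^{-z}\le1$ for $z\ge0$,
\begin{equation}\label{H}
-H_\sigma-H_{yy}\ge\frac a2\,\sigma^{-a-1},\qquad -H_y(\sigma,0)=k\sigma^{-b}.
\end{equation}
Note that $a\beta=a+1$. We denote by $\NN(\tau,y,y')$ the Neumann heat kernel of the half-line.

\begin{claimd}\label{c1}
For a constant flux $g\equiv q$, the solution of \eqref{lim} blows up before the time $Cq^{-1/b}$. If $\gamma>1$, then $0<q_*<\infty$, and the threshold for a general $r$ is $q_*r^{-a}$.
\end{claimd}

\begin{proof}
Multiplying $W$ by $r^a$ reduces everything to $r=1$. Suppose that the solution with flux $q$ is bounded up to time $\tau_2$, and put $z(\tau)=\int\NN(\tau_2-\tau,0,y)W(\tau,y)\,dy$. Jensen's inequality gives $z'\ge q(\pi\tau_2)^{-1/2}+z^\beta$. Hence $\tau_2\le C(q\tau_2^{-1/2})^{1/\beta-1}$, that is, $\tau_2\le Cq^{-1/b}$. Since $G\ge1$, it follows that $q_*<\infty$.

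If $\gamma>1$, then $G(\tau)\le(1-\tau)^{-2s}\le(1-\tau)^{-b}$. By \eqref{H}, for small $\delta$ the function $\delta H(1-\tau,y)$ is a supersolution for the flux $\delta kG$. Thus $q_*>0$.
\end{proof}

\noindent\emph{Construction of a supersolution.} We treat Theorems \ref{t1} and \ref{t2} together. In case (I) with $s>\frac14$, choose $\beta$ so large that $\gamma\le1$. In all cases we then have $f(v)\le Kv^\beta$ for some $K$.

If $\gamma\le1$, put $p=1$, $\eta=\frac14$ and $W\equiv g\equiv0$. The constant $c$ will be taken large.

If $\gamma>1$, put $p=\gamma$ and fix any $c>c_*$. By the definition of $c_*$, we can choose $r'>r$, $\eta\in(0,\frac12)$ and $q<q'$ with
\begin{equation}\label{par}
\frac{\kappa\,c^{-2s}}{2s(1-\eta)^{2s}}<q<q'<q_*(r')^{-a}.
\end{equation}
After increasing $K$, there is $v_*>0$ such that
\begin{equation}\label{split}
f(w_1+w_2)\le r'w_1^\beta+Kw_2^\beta\qquad\text{for }0\le w_1\le v_*,\ w_2\ge0.
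\end{equation}
Indeed, the first term suffices when $w_2/w_1$ is small, and the second one suffices otherwise.

In both cases we fix $\delta\in(0,1)$ with $K(2\delta)^\beta\le a\delta/4$, and we put $\sigma_0=\delta^{\beta-1}$.

It remains to define $W$ and $g$ when $\gamma>1$. They depend on a number $\zeta\in(0,1)$, which will be fixed in {\bf Claim \ref{c4}}. Take $\eta_0>0$ so small that, with $m=1+2\eta_0$,
\begin{equation}\label{g}
g(\tau):=m^{-b}q'\,G\Big(\frac{\tau+\eta_0}m\Big)\ge qG(\tau)\qquad\text{for }0\le\tau\le1-\zeta.
\end{equation}
By \eqref{par}, problem \eqref{lim} with coefficient $r'$ and flux $q'G$ has a bounded solution up to the time $(1+\eta_0)/m<1$. By continuous dependence, this remains true if the initial value $0$ is replaced by a small positive constant. Call the resulting solution $W_0$, and put
$$W(\tau,y)=m^{-a}W_0\Big(\frac{\tau+\eta_0}m,\frac y{\sqrt m}\Big),\qquad 0\le\tau\le1.$$
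Then $W_\tau=W_{yy}+r'W^\beta$ and $-W_y(\tau,0)=g(\tau)$. Both $W$ and $g$ are nondecreasing in $\tau$. The function $W$ is smooth with bounded derivatives. Moreover $W_y$ and its derivatives decay exponentially in $y$, since $\partial_yW_0$ solves a linear heat equation with bounded potential and zero initial value.

For $x>ct^p$ we write
$$T=T(x)=(x/c)^{1/p},\qquad \sigma=T-t,\qquad \tau=t/T,$$
and we define
\begin{align*}
\hat v(t,x,y)&=T^{-a}W(\tau,y/\sqrt T)+\delta H(\sigma,y),\\
\hat u(t,x)&=\hat v(t,x,0)+\nu^{-1}\big(T^{-b}g(\tau)+\delta k\sigma^{-b}\big).
\end{align*}
The term $\delta\sigma^{-a}$ contained in $\hat v$ is the profile of \cite{CGZ}. Let $\bar u=\min\{1,\hat u\}$ and $\bar v=\min\{1,\hat v\}$, both extended by $1$ to $x\le ct^p$. Wherever $\bar u<1$ or $\bar v<1$, we have $\sigma>\sigma_0$. We consider times $t\ge t_0\ge1$, where $t_0$ is chosen last.

\begin{claimd}\label{c2}
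For $t_0$ large if $\gamma>1$, and for $c$ large if $\gamma\le1$, the field and boundary inequalities hold wherever $\bar v<1$.
\end{claimd}

\begin{proof}
At $y=0$ we have $-\hat v_y=\nu(\hat u-\hat v)\ge\nu(\bar u-\bar v)$. For $t_0$ large we have $T^{-a}W\le v_*$. So \eqref{H}, \eqref{split} and the choice of $\delta$ give
$$\hat v_t-\hat v_{yy}-f(\hat v)\ge\frac{a\delta}4\,\sigma^{-a-1}.$$
At fixed $t$ and $y$ we have $|\partial_T^j\hat v|\le C\sigma^{-a-j}$ for $j=1,2$, because $T\ge\sigma$. Hence
$$|\hat v_{xx}|\le C\sigma^{-a-1}\big(\sigma_0^{-1}T'(x)^2+|T''(x)|\big).$$
If $p>1$, the last factor tends to zero as $x\to\infty$, and $x>ct_0^p$. If $p=1$, it equals $\sigma_0^{-1}c^{-2}$. In both cases it can be made as small as needed.
\end{proof}

\begin{claimd}\label{c3}
Let $\bar u(t,x)<1$ and $d=x-ct^p$. Then
$$\D\bar u(t,x)\le\Big(\frac{(1-\eta)^{-2s}}{2s}+C_1\sigma^{-a}+C_Wt^{-a}\Big)d^{-2s}.$$
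The constant $C_1$ does not depend on $c$, $\zeta$ or $W$, and $C_W=0$ if $W\equiv0$.
\end{claimd}

\begin{proof}
Put $X=ct^p$. The function $x'\mapsto\sigma(x')=T(x')-t$ is increasing and concave, and it vanishes at $X$. We split the integral into three parts.

Since $0\le\bar u\le1$, the set $x'\le X+\eta d$ contributes at most $\frac1{2s}((1-\eta)d)^{-2s}$.

If $x'>X+\eta d$, then $\sigma(x')\ge\eta\sigma$ by concavity, and so $\bar u(t,x')\le C(\eta\sigma)^{-a}+C_Wt^{-a}$. The points of this set with $|x'-x|>d/2$ therefore contribute at most $(C\sigma^{-a}+C_Wt^{-a})d^{-2s}$.

Finally let $|x'-x|\le d/2$. Concavity gives $\sigma/2\le\sigma(x')\le3\sigma/2$ and $T'(x')\le3\sigma/d$. Also $|T''(x')|\le T'(x')/x'\le6\sigma/d^2$. On this range,
$$|\partial_T^j\hat u|\le(C\sigma^{-a}+C_Wt^{-a})\sigma^{-j},\qquad j=1,2.$$
Thus $|\hat u_{xx}|\le(C\sigma^{-a}+C_Wt^{-a})d^{-2}$ there. As $\bar u\le\hat u$ with equality at $x$, Taylor's formula bounds this last part of the integral as required.
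\end{proof}

\begin{claimd}\label{c4}
For a suitable $\zeta$ and large $t_0$ if $\gamma>1$, and for large $c$ if $\gamma\le1$, the road inequality holds wherever $\bar u<1$.
\end{claimd}

\begin{proof}
At such a point $\hat v(t,x,0)<1$ and $\hat u_t\ge0$. It is therefore enough to show that
\begin{equation}\label{road}
\kappa\,\D\bar u\le T^{-b}g(\tau)+\delta k\sigma^{-b}.
\end{equation}
Put $C_2=\frac{(1-\eta)^{-2s}}{2s}+C_1\sigma_0^{-a}+1$. By {\bf Claim \ref{c3}}, $\D\bar u\le C_2d^{-2s}$ once $t_0$ is large.

If $\gamma\le1$, then $b\le2s$ and $d=c\sigma$. Hence $d^{-2s}\le c^{-2s}\sigma_0^{b-2s}\sigma^{-b}$, and \eqref{road} holds for $c$ large.

If $\gamma>1$, then $b>2s$ and
$$d^{-2s}=c^{-2s}T^{-b}G(\tau)\le c^{-2s}(1-\tau)^{b-2s}\sigma^{-b}.$$
We fix $\zeta$ so that $\kappa C_2c^{-2s}\zeta^{b-2s}\le\delta k$. This is not circular, since $C_2$ does not depend on $W$. It gives \eqref{road} for $\tau>1-\zeta$. For $\tau\le1-\zeta$ we have $\sigma\ge\zeta t_0$. So for $t_0$ large, {\bf Claim \ref{c3}}, \eqref{par} and \eqref{g} give $\kappa\D\bar u\le qT^{-b}G(\tau)\le T^{-b}g(\tau)$.
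\end{proof}

At time $t_0$ the barrier equals $1$ for $x\le0$, so it lies above $(u_0,v_0)$. Hence $(u,v)(t)\le(\bar u,\bar v)(t+t_0)$. Since $\bar u,\bar v\le C\sigma^{-a}$, we conclude that
$$x_\lambda^+(t)\le c\,(t+C_\lambda)^p.$$
This is the upper bound in {\bf Theorem \ref{t1}}. As $c>c_*$ was arbitrary, it also gives the upper bound in {\bf Theorem \ref{t2}}.

\section{Lower bound on the position of the level sets}\label{s3}

The proof has three steps. We first show that a large enough patch in the field invades the road below it. We then show that the flux coming from the invaded zone creates such a patch when \eqref{lim} blows up. Finally we feed the resulting bound back into the flux.

\medskip
\noindent{\bf Step one.} The following invasion property holds for both types of nonlinearity.

\begin{prop}\label{inv}
Let $\theta'\in(\theta,1)$. There are $\rho=\rho(\theta')$ and $C$, and for all $\eps,R>0$ there is $t_{\eps,R}$, with the following property. If $y_0\ge\rho$ and $v(t_0,\cdot)\ge\theta'$ on the disc $B_\rho(x_0,y_0)$, then
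$$u(t,x)\ge1-\eps,\qquad v(t,x,y)\ge1-\eps$$
for $|x-x_0|\le R$, $y\le R$ and $t\ge t_0+Cy_0+t_{\eps,R}$.
\end{prop}

\begin{proof}
By \cite{AW}, there is a continuous $V_0$ with $0\le V_0\le\theta'$, supported in a disc $B_{\rho_0}$, such that the solution of $V_t=\Delta V+f(V)$ in $\R^2$ starting from $V_0$ tends to $1$ locally uniformly. Hence there are $\rho>\rho_0+1$ and $t_1$ such that the Dirichlet solution in $B_\rho$ starting from $V_0$ exceeds $\theta'$ on $B_{\rho_0+1}$ at time $t_1$.

Call a point $z$ \emph{active} at time $t$ if $v(t,\cdot)\ge V_0(\cdot-z)$. If $z$ is active at time $t$ and has height at least $\rho$, then all points within distance $1$ of $z$ are active at time $t+t_1$. So $(x_0,\rho)$ is active at some time before $t_0+Cy_0$. By comparison, it suffices to show that the solution starting from $(0,V_0(\cdot-(0,\rho)))$ tends to $(1,1)$ locally uniformly.

For this solution and $n\ge1$, we have $v\ge\theta'$ at time $nt_1$ at all points of height at least $\rho$ within distance $n$ of $(0,\rho)$. Let $(u^\infty,v^\infty)$ be a limit of its time translates. This is an entire solution, and $v^\infty\ge\theta'$ on $\{y\ge\rho\}$ along a two-sided arithmetic progression of times. Comparison with the equation $V'=f(V)$ then shows that $v^\infty\to1$ as $y\to\infty$, uniformly in $t$ and $x$.

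Suppose that the infimum $m$ of $u^\infty$ and $v^\infty$ is less than $1$. After translating in $(t,x)$ and passing to a further limit, we may assume that it is attained. If $u^\infty$ attains it, the road equation forces $v^\infty=m$ at the same point of the boundary. So $v^\infty$ attains it. Since $f\ge0$ and $v^\infty\to1$ as $y\to\infty$, the strong maximum principle excludes an interior minimum. At a boundary minimum Hopf's lemma gives $v^\infty_y>0$, whereas $-v_y^\infty=\nu(u^\infty-m)\ge0$. Hence $m=1$.
\end{proof}

With $\rho_1=\rho(\theta_1)$, we define the \emph{arrival time}
$$\T(x)=\inf\{t\ge0:\ v(t,\cdot)\ge\theta_1\text{ on }B_{\rho_1}(x,\rho_1)\}.$$
{\bf Proposition \ref{inv}} has two consequences. For every $\eps>0$ there is $t_\eps$ such that
\begin{equation}\label{T1}
u(t,x)\ge1-\eps\qquad\text{for }t\ge\T(x)+t_\eps.
\end{equation}
Moreover, for $y\ge\rho(\theta')$,
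\begin{equation}\label{T2}
v(t_0,\cdot)\ge\theta'\text{ on }B_{\rho(\theta')}(x,y)\quad\Longrightarrow\quad\T(x)\le t_0+C(\theta')\,y.
\end{equation}
It also gives $\T(x')\le\T(x)+C$ for $|x'-x|\le1$. Since $\T=0$ far to the left, we get $\T(x)\le C(1+\max\{x,0\})$. Together with \eqref{T1}, this completes the proof of {\bf Theorem \ref{t1}}.

\medskip
\noindent{\bf Step two.} In the rest of this section we assume (A) and $\gamma>1$. Let $g$ be continuous, positive and nondecreasing on $[0,\tau_1]$, and suppose that the solution of \eqref{lim} blows up at a time $\tau_*<\tau_1$.

Choose smooth nondecreasing functions $g_n\ge0$ that vanish near $0$, satisfy $g_n<g$ on $[0,\tau_1]$, and increase to $g$ on $(0,\tau_1]$. Choose smooth nondecreasing functions $F_n$ with bounded derivatives that satisfy $0\le F_n(w)\le(1-\frac1n)rw_+^\beta$ and increase to $rw_+^\beta$. Let $W_n$ solve \eqref{lim} with reaction $F_n$ and flux $g_n$.

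\begin{claimd}\label{c5}
We have $\min_{0\le y\le3}W_n(\tau_1,y)\to\infty$ as $n\to\infty$.
\end{claimd}

\begin{proof}
By the maximum principle, $W_n$ is nondecreasing in $n$ and $\tau$, and nonincreasing in $y$. Duhamel's formula reads
$$W_n(\tau,y)=\int_0^\tau\NN(\tau-\tau',y,0)g_n(\tau')\,d\tau'+\int_0^\tau\!\!\int_0^\infty\NN(\tau-\tau',y,y')F_n(W_n(\tau',y'))\,dy'd\tau'.$$
Suppose that $W_n(\tau_1,3)$ stays bounded, and fix $\tau_*<\tau_2<\tau_3<\tau_1$. Keeping only $\tau'\in[\tau_2,\tau_3]$ and $y'\le1$ in the formula, we find that $\int_0^1F_n(W_n(\tau_2,y'))\,dy'\le C$. By monotonicity, the same bound holds on every unit interval and at all times up to $\tau_2$.

Now $\sum_{j\ge0}\sup_{[j,j+1]}\NN(\tau,y,\cdot)\le C(1+\tau^{-1/2})$, which is integrable in $\tau$. So the formula shows that $W_n$ is bounded on $[0,\tau_2]\times\R_+$, uniformly in $n$. Its limit is then a bounded solution of \eqref{lim} beyond $\tau_*$, a contradiction.
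\end{proof}

\begin{claimd}\label{c6}
Let $\eps,\omega>0$. For all large $T$ the following holds, uniformly in $t_0\ge0$ and $x_0\in\R$. Put $I=(x_0-\omega T^\gamma,x_0+\omega T^\gamma)$, and suppose that
\begin{equation}\label{flux}
\kappa\int_{\R\setminus I}\frac{u(t_0+\tau T,x')}{|x-x'|^{1+2s}}\,dx'\ge T^{-b}g(\tau)\qquad\text{for }x\in I,\ 0\le\tau\le\tau_1.
\end{equation}
Then $\T(x_0)\le t_0+(\tau_1+\eps)T$.
\end{claimd}

\begin{proof}
Let $\Lambda$ be a large number, to be fixed in terms of $\eps$. By {\bf Claim \ref{c5}} we can choose $n$ with $W_n(\tau_1,y)\ge\Lambda+1$ for $y\le3$. Choose $\delta>0$ with $g_n+2\delta\le g$. Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$, with $\chi=1$ on $[-\frac12,\frac12]$.

Let $W(\tau,\xi,y)$ solve \eqref{lim} with reaction $F_n$ and flux $\chi(\xi)g_n(\tau)$. This function is smooth with bounded derivatives. It vanishes for $|\xi|\ge1$ and tends to $0$ uniformly as $y\to\infty$. With $\tau=(t-t_0)/T$, $\xi=(x-x_0)/(\omega T^\gamma)$ and $K=1+\sup F_n'$, we put
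\begin{align*}
\underline v&=T^{-a}\big(W(\tau,\xi,y/\sqrt T)-e^{K(\tau-\tau_1)}\big),\\
\underline u&=\underline v|_{y=0}+\nu^{-1}T^{-b}\big(\chi(\xi)g_n(\tau)+\delta\big).
\end{align*}
For $T$ large, both functions are negative at $\tau=0$ and for $x\notin I$, and $\underline v$ is negative for large $y$. So if $(\underline u,\underline v)$ does not stay strictly below $(u,v)$ for $\tau\le\tau_1$, there is a first contact point. We rule out each possibility.

\emph{Contact in the field.} For $T$ large,
$$\underline v_t-\Delta\underline v\le T^{-a-1}\big(F_n(T^a\underline v)-e^{-K\tau_1}+O(T^{1-2\gamma})\big)<f(\underline v).$$
Here we used that $T^a\underline v$ is bounded and that $F_n\le(1-\frac1n)rw_+^\beta$. This excludes a contact with $y>0$.

\emph{Contact at $y=0$.} There we would have
$$-v_y\le-\underline v_y<\nu(\underline u-\underline v)\le\nu(u-v),$$
which contradicts \eqref{rf}.

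\emph{Contact on the road.} We have $u-\underline u\ge0$ everywhere, and $u-\underline u\ge u$ outside $I$. So \eqref{flux} gives $\D u\ge\D\underline u+\kappa^{-1}T^{-b}g$ at the contact point. Also $\D\underline u=O(T^{-a-2s\gamma})=O(T^{-a-b})$. Hence
$$\underline u_t\ge u_t\ge\D\underline u+\kappa^{-1}T^{-b}(g-\chi g_n-\delta)\ge\kappa^{-1}\delta T^{-b}-O(T^{-a-b}).$$
This is impossible for $T$ large, since $\underline u_t=O(T^{-b-1/2})$.

It follows that $v\ge\Lambda T^{-a}$ on the disc $B_{\sqrt T}(x_0,2\sqrt T)$ at time $t_0+\tau_1T$. We now raise this level using the field equation alone.

Let $f(v)\ge r_0v^\beta$ on $[0,\frac34]$, and let $C_3$ be the time at which the solution of $z'=r_0z^\beta$, $z(0)=1$, reaches $\frac52$. For $C_4$ large, the Dirichlet solution of $w_t=\Delta w+r_0w^\beta$ in $B_{C_4}$ with initial value $1$ stays below $\frac52$ up to time $C_3$, and it exceeds $2$ at the centre at that time. By scaling we obtain the following for $h\le\frac14$. If $v\ge h$ on a disc in the field, then after a time $C_3h^{1-\beta}$ we have $v\ge2h$ on the concentric disc whose radius is smaller by $C_4h^{(1-\beta)/2}$.

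We iterate this, starting from $h=\Lambda T^{-a}$. The level exceeds $\frac14$ after a time at most $C\Lambda^{1-\beta}T$, and the radius decreases by at most $C\Lambda^{(1-\beta)/2}\sqrt T$. We fix $\Lambda$ so that these quantities are less than $\eps T/2$ and $\sqrt T/2$. Then \eqref{T2} with $\theta'=\frac14$ gives $\T(x_0)\le t_0+(\tau_1+\eps/2)T+C\sqrt T$.
\end{proof}

\medskip
\noindent{\bf Step three.} We first obtain the right exponent. By {\bf Claim \ref{c1}}, there is a constant flux $g\equiv q$ for which \eqref{lim} blows up before $\tau_1=\frac12$. Put $M(R)=\sup_{|x|\le R}\T(x)$. By \eqref{T1}, we have $u\ge\frac12$ on $[-R,R]$ from the time $t_0=M(R)+t_{1/2}$ on.

Let $R\le|x_0|\le2R$, and define $T$ by $\omega T^\gamma=R/2$. The half of $[-R,R]$ opposite to $x_0$ lies outside $I$. Its contribution to the left side of \eqref{flux} is at least $c_0R^{-2s}=c_0(2\omega)^{-2s}T^{-b}$, where $c_0>0$ depends only on $s$ and $\kappa$. So \eqref{flux} holds if $\omega$ is a small enough constant. {\bf Claim \ref{c6}} then gives $M(2R)\le M(R)+CR^{1/\gamma}$ for large $R$. Summing over dyadic scales,
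\begin{equation}\label{rough}
M(R)\le CR^{1/\gamma}\qquad\text{for }R\ge1.
\end{equation}

Thus $c:=\liminf_{x\to+\infty}x/\T(x)^\gamma$ is positive. Suppose that $c<c_*$. We can then choose $q$ with
$$q_*r^{-a}<q<\frac{\kappa c^{-2s}}{2s}.$$
For the flux $g=qG$, the solution of \eqref{lim} blows up at a time $\tau_*<1$. Fix $\tau_1\in(\tau_*,1)$, and let $\eps>0$ be small. By \eqref{T1} and the definition of $c$, for large $t$ we have $u(t,x')\ge1-\eps$ whenever $x'\le(c-\eps)t^\gamma$.

Take $x_0=(c+\eps)T^\gamma$, $\omega=\eps$ and $t_0=\eps T$. For $T$ large, the left side of \eqref{flux} is at least
$$\frac{\kappa(1-\eps)}{2s}\,T^{-b}\big(c+2\eps-(c-\eps)\tau^\gamma\big)^{-2s}.$$
If $\eps$ is small enough, this exceeds $T^{-b}qG(\tau)$ on $[0,\tau_1]$, and $\tau_1+2\eps<1$. So {\bf Claim \ref{c6}} gives $\T((c+\eps)T^\gamma)\le T$ for all large $T$. This contradicts the definition of $c$.

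Hence $c\ge c_*$. By \eqref{T1}, $\liminf t^{-\gamma}x^-_\lambda(t)\ge c_*$ for every $\lambda\in(0,1)$, and {\bf Theorem \ref{t2}} is proved.

\section{The combustion case}\label{s4}

We now assume (I) and $s\le\frac14$. Thus $\Gamma(t)=t^{1/(4s)}$ if $s<\frac14$, and $\Gamma(t)=t\log^2(e+t)$ if $s=\frac14$. This function is convex, with $\Gamma(0)=0$ and $\Gamma(t)/t\to\infty$. The quantity $d_t(\tau)=\Gamma(t)-\Gamma(t-\tau)$ is increasing and concave in $\tau$, and
\begin{equation}\label{dt}
\tau\,\Gamma(t)/t\le d_t(\tau)\le\tau\,\Gamma'(t)\qquad\text{for }0\le\tau\le t.
\end{equation}

\noindent\emph{The underlying process.} In the field, the height of a particle is $\sqrt2$ times a Brownian motion, reflected at $0$ by a Skorokhod term $\ell$. For a start at height $0$, this $\ell$ has the same law as the process in \eqref{Xi}. Let $\Pi$ be an independent compound Poisson process with rate $\nu$, whose jumps are exponential with mean $1/\mu$. Whenever $\Pi\circ\ell$ jumps, the particle stays on the road for a time equal to the jump. It then resumes its motion in the field from height $0$. A particle that starts on the road first stays there for an exponential time $e_0$ with mean $1/\mu$.

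Let $A_\tau$ be the time spent on the road up to time $\tau$. The horizontal displacement is
$$\xi_\tau=\sqrt2\,B(\tau-A_\tau)+S(A_\tau),$$
where the Brownian motion $B$, the stable process $S$ and the vertical motion are independent. The resulting Markov process $Z$ is generated by the linear part of \eqref{rf}. Write $w=u$ on the road and $w=v$ in the field. Duhamel's formula and optional stopping give, for every stopping time $\vartheta\le t$,
\begin{equation}\label{FK}
w(t,z)=\E_z\Big[w(t-\vartheta,Z_\vartheta)+\int_0^\vartheta f(w(t-\tau,Z_\tau))\,\mathbf 1_{\{Z_\tau\in\text{field}\}}\,d\tau\Big].
\end{equation}

From now on $A$ denotes the clock of a particle that starts on the road. For any other starting point, the clock is a delayed copy of $A$, and so it is smaller. The Brownian part will be negligible. Indeed $\sup_{\tau\ge1}\tau^{-1}\sup_{[0,\tau]}|B|$ is almost surely finite, so by \eqref{dt},
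\begin{equation}\label{Bro}
\sup_{1\le\tau\le t}\frac{1+\sup_{[0,\tau+M]}|B|}{d_t(\tau)}\longrightarrow0\quad\text{as }t\to\infty,\text{ for every }M\ge0.
\end{equation}

\begin{claimd}\label{c7}
We have $\E A_t^2\le C(1+t)$, and $\E|A_t-\kappa\ell_t|=o(\sqrt t)$ as $t\to\infty$.
\end{claimd}

\begin{proof}
By construction $\Pi(\ell_{t-A_t}-)\le A_t\le e_0+\Pi(\ell_t)$. Since $\ell_t$ has the law of $\sqrt t\,\ell_1$, the first bound follows. In particular $A_t/t\to0$ in probability. By scaling and continuity of $\ell$, we get $t^{-1/2}(\ell_t-\ell_{t-A_t})\to0$ in probability. As $\Pi(h)/h\to\kappa$, it follows that $t^{-1/2}(A_t-\kappa\ell_t)\to0$ in probability. The bound on second moments turns this into convergence in $L^1$.
\end{proof}

For $s=\frac14$, we let $\Xi$ be a random variable with
$$\P(\Xi\le c)=\exp\big(-2\kappa/\sqrt{\pi c}\big),\qquad c>0,$$
and we define $c_\theta$ as in \eqref{Xi}. Then $c_\theta=4\kappa^2/(\pi\log^2(1-\theta))$, which is the constant in {\bf Theorem \ref{t3}}(b).

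\begin{claimd}\label{c8}
Almost surely $0<\Xi<\infty$, and the law of $\Xi$ charges every open subinterval of $(0,\infty)$. For all fixed $M\ge1$ and $M'\ge0$,
$$Q_t(M,M'):=\sup_{M\le\tau\le t-M'}\frac{\bar S(A_\tau)}{d_t(\tau)}\longr\Xi\quad\text{in law as }t\to\infty.$$
\end{claimd}

\begin{proof}
Since $2s<1$, the process $S$ is the sum of its jumps. Its total variation $V$ is a stable subordinator, so $\P(V(h)\ge D)\le ChD^{-2s}$.

\smallskip
{\bf Case I}: $s<\frac14$. Put $\varphi(\tau)=1-(1-\tau)^{1/(4s)}$, so that $\varphi(\tau)\ge\tau$ and $d_t(t\tau)=\Gamma(t)\varphi(\tau)$. Summing the tail bound for $V$ over dyadic times, and using {\bf Claim \ref{c7}}, we get for $\tau_0\in(0,\frac12)$
\begin{equation}\label{small}
\P\Big(\sup_{0<\tau\le\tau_0}\frac{V(\kappa\ell_\tau)}{\tau}>\eps\Big)+\P\Big(\sup_{1\le\tau\le\tau_0t}\frac{V(A_\tau)}{d_t(\tau)}>\eps\Big)\le C\eps^{-2s}\tau_0^{\frac12-2s}.
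\end{equation}
Hence $\Xi<\infty$, and small times can be neglected in both suprema. We have $\Xi>0$ because $\ell_1>0$ and $S$ takes negative values immediately.

Next, $\Gamma(t)^{-1}\bar S(\sqrt t\,\cdot)$ has the law of $\bar S$. By {\bf Claim \ref{c7}} and monotonicity, with probability tending to $1$ we have
$$(1-\eps)\kappa\ell_{t\tau}\le A_{t\tau}\le(1+\eps)\kappa\ell_{t\tau}\qquad\text{for all }\tau\in[\tau_0,1].$$
Now $\bar S$ is nondecreasing, and multiplying its argument by $1\pm\eps$ multiplies it in law by $(1\pm\eps)^{1/(2s)}$. Also $\ell$ is almost surely constant near $\tau=1$, so the supremum in \eqref{Xi} over $[\tau_0,1-\tau_0]$ increases to $\Xi$ as $\tau_0\to0$. Letting $\eps$ and $\tau_0$ tend to zero proves the convergence.

For the support, fix $c>0$ and a small $\eps$. Let $V^\delta$ be the total variation of the jumps of size at most $\delta$. By \eqref{small}, $\sup_{\tau\le1}V^\delta(\kappa\ell_\tau)/\tau\to0$ in probability as $\delta\to0$. So for small $\delta$, with positive probability this supremum is less than $\eps$ and $\ell_1>\ell_{1-\eps}$. Given $\ell$ and the small jumps, the following then has positive probability: there is exactly one larger jump in $[0,\kappa\ell_1]$, it occurs after $\kappa\ell_{1-\eps}$, and it lies within $\eps$ of $-c$. On this event $|\Xi-c|\le C\eps$.

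\smallskip
{\bf Case II}: $s=\frac14$. Only the convergence needs a proof. Put $L=\log t$. By \eqref{dt}, we may replace $d_t(\tau)$ by $L^2\tau$. Let $J(\tau)$ be the size of the largest negative jump of $S$ in $[0,A_\tau]$. We first show that $\bar S(A_\tau)$ may be replaced by $J(\tau)$.

Fix $\delta,\eta>0$. For $1\le2^j\le t$, consider the jumps of $S$ in $[0,A_{2^{j+1}}]$, and put $D_j=\delta L^22^j$. By {\bf Claim \ref{c7}}, the probability that two of them exceed $D_j$ in size is at most
$$C\,\E A_{2^{j+1}}^2/D_j\le C/(\delta L^2).$$
The sum of the sizes of those not exceeding $D_j$ has second moment at most $C(2^{j/2}D_j^{3/2}+2^jD_j)$. So this sum exceeds $\eta L^22^j$ with probability at most
$$C\delta^{3/2}\eta^{-2}L^{-1}+C\delta\eta^{-2}L^{-2}.$$
There are $O(L)$ values of $j$. Thus, outside an event of probability $C\delta^{3/2}\eta^{-2}+o(1)$,
$$|\bar S(A_\tau)-J(\tau)|\le\eta L^2\tau\qquad\text{for all }1\le\tau\le t.$$
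Letting $\delta\to0$ and then $\eta\to0$ justifies the replacement.

Negative jumps of size greater than $D$ occur at rate $2D^{-1/2}$. Therefore
$$\P\Big(\sup_{M\le\tau\le t-M'}\frac{J(\tau)}{L^2\tau}\le c\Big)=\E\exp\Big(-\frac{2}{\sqrt c\,L}\int_0^{t-M'}\frac{dA_\tau}{\sqrt{\max\{\tau,M\}}}\Big).$$
Integrating by parts and using {\bf Claim \ref{c7}}, we see that the last integral equals $\frac\kappa2\int_1^t\tau^{-3/2}\ell_\tau\,d\tau+o(L)$ in probability. Brownian scaling is ergodic, so the process $h\mapsto e^{-h/2}\ell_{e^h}$ is stationary and ergodic. Its mean is $\E\ell_1=2/\sqrt\pi$. By Birkhoff's theorem the integral divided by $L$ tends to $\kappa/\sqrt\pi$ in probability, which gives the stated law.
\end{proof}

In particular $0<c_\theta<\infty$, and
\begin{equation}\label{quant}
\P(\Xi\ge c)<\theta\quad\text{for }c>c_\theta,\qquad\P(\Xi>c)>\theta\quad\text{for }c<c_\theta.
\end{equation}

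\begin{proof}[Proof of {\bf Theorem \ref{t3}}]
\emph{Upper bound.} Let $c>c'>c_\theta$, and let $t_0$ be large. Put $\tilde w(t)=w(t-t_0)$, and let $N(t)$ be the supremum of $\tilde w(t,\cdot)$ over the road and the field in $\{x\ge c\Gamma(t)\}$. The function $N$ is continuous, and $N(t_0)=0$.

Suppose that $N\le\theta$ on $[t_0,t]$. During this period the reaction vanishes to the right of $c\Gamma$. Start $Z$ at a point with abscissa $x\ge c\Gamma(t)$. Apply \eqref{FK} up to the first time $\tau\ge1$ at which $x+\xi_\tau<c\Gamma(t-\tau)$, or up to $t-t_0$ if this comes earlier. Since the initial data vanish for $x\ge0$,
\begin{align*}
\tilde w(t,z)\le{}&\P_z\big(-\xi_\tau\ge c\,d_t(\tau)\text{ for some }\tau\in[1,t]\big)\\
&+\P_z\Big(\sup_{[0,1]}|\xi|\ge c\Gamma(t_0)\Big)+\|f\|_\infty\int_0^1\P_z\big(-\xi_\tau\ge c\tau\Gamma(t)/t\big)\,d\tau.
\end{align*}
The second term is needed only when $t-t_0<1$. The last two terms tend to zero as $t_0\to\infty$, uniformly in $z$ and $t\ge t_0$. By \eqref{Bro}, the first term is at most $\P(Q_t(1,0)\ge c')+o(1)$. So for $t_0$ large, {\bf Claim \ref{c8}} and \eqref{quant} give $N(t)<\theta$. By continuity, $N<\theta$ at all times. Hence
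$$x_\lambda^+(t)\le c\Gamma(t+t_0)\qquad\text{for }\lambda\ge\theta.$$

For the lower levels, we apply \eqref{FK} up to the first time the particle is to the left of $c\Gamma(t)$. For $x\ge c\Gamma(t)+D$ this gives $\tilde w(t,z)\le\P_z(\sup_{[0,t]}|\xi|\ge D)$. By {\bf Claim \ref{c7}}, $t^{-1/(4s)}\sup_{[0,t]}|\xi|$ is tight, uniformly in $z$. Thus
$$x_\lambda^+(t)\le c\Gamma(t+t_0)+C_\lambda t^{1/(4s)}\qquad\text{for every }\lambda.$$
When $s=\frac14$, the last term is $o(\Gamma(t))$.

\smallskip
\emph{Lower bound.} Let $c<c'<c_\theta$. By \eqref{quant}, we can choose $\eps>0$ and $\theta'>\theta$ with
$$(1-\eps)\big(\P(\Xi>c')-2\eps\big)\ge\theta'.$$
Put $\rho=\rho(\theta')$ and $m=1+t_\eps+C(\theta')\rho$, with the constants of \eqref{T1} and \eqref{T2}.

For a particle starting at height at most $2\rho$, let $E_t$ be the event that at some time $\tau\le t-m$ it is on the road and
$$\rho+\xi_\tau\le-c\,d_t(\tau+m).$$
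We claim that for all large $t$, uniformly in the starting point,
\begin{equation}\label{Et}
\P_z(E_t)\ge\P(\Xi>c')-2\eps.
\end{equation}
Choose $M$ so that the particle reaches the road before time $M$ with probability at least $1-\eps$. From then on its clock is a copy of $A$. Choose $M_1\ge1$ with $c(1+(M+m)/M_1)<c'$. By concavity,
$$d_t(\tau+M+m)\le\big(1+(M+m)/M_1\big)d_t(\tau)\qquad\text{for }M_1\le\tau\le t-M-m.$$
The process $S\circ A$ moves only while the particle is on the road. In view of \eqref{Bro}, if the road is reached before time $M$ and $Q_t(M_1,M+m)>c'$, then $E_t$ occurs, except on an event of probability $o(1)$. So \eqref{Et} follows from {\bf Claim \ref{c8}}.

Let \eqref{Et} hold for $t\ge t_0$, with $t_0>m$, and put $t_1=\sup\{\T(x):x\le c\Gamma(t_0)\}$. We show that
\begin{equation}\label{ind}
\T(x)\le t_1+t\qquad\text{whenever }x\le c\Gamma(t).
\end{equation}
This is clear for $t\le t_0$. Assume it for all $t\le\bar t$, where $\bar t\ge t_0$, and take $t\in[\bar t,\bar t+1]$ and $x\le c\Gamma(t)$. Since $t-m\le\bar t$, \eqref{T1} gives
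$$u(t_1+t_\eps+t',x')\ge1-\eps\qquad\text{for }0\le t'\le t-m,\ x'\le c\Gamma(t').$$
Start $Z$ at any $z\in B_\rho(x,\rho)$. On $E_t$, there is a time $\tau\le t-m$ at which it is on the road with abscissa at most $c\Gamma(t-m-\tau)$. We stop at the first such time in \eqref{FK} and use $f\ge0$. This gives
$$v(t_1+t_\eps+t-m,z)\ge(1-\eps)\P_z(E_t)\ge\theta'.$$
By \eqref{T2} and the choice of $m$, we get $\T(x)\le t_1+t$. So \eqref{ind} holds for all $t$.

By \eqref{T1}, $\liminf x^-_\lambda(t)/\Gamma(t)\ge c$ for every $\lambda\in(0,1)$. Letting $c\to c_\theta$ in both bounds completes the proof.
\end{proof}

\section{Compactly supported data}\label{s5}

\begin{proof}[Proof of {\bf Corollary \ref{cor}}]
The upper bounds follow by comparison with translated and reflected front like solutions.

For the lower bounds, define $\T$ with any fixed $\theta_1\in(\theta,1)$. It is finite because $(u,v)\to(1,1)$, and {\bf Proposition \ref{inv}} gives $\T(x)\le C(1+|x|)$. This settles the cases of finite speed. The proof of \eqref{rough} used only the invaded interval $[-R,R]$, so it settles case (A) with $\gamma>1$.

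In case (I) with $s\le\frac14$, we prove \eqref{ind} for $|x|\le c\Gamma(t)$, with $t_1=\sup\{\T(x):|x|\le c\Gamma(t_0)\}$. The two directions are treated alike, so in the inductive step we need only consider $c\Gamma(\bar t)<x\le c\Gamma(t)$. The one change is that the particle must not jump over the invaded interval. For this it suffices to add to $E_t$ the condition $|\xi_\tau|\le c\Gamma(t)/2$.

If $s=\frac14$, then $\sup_{[0,t]}|\xi|=o(\Gamma(t))$ in probability. So \eqref{Et} is unaffected, and every $c<c_\theta$ is admissible.

If $s<\frac14$, fix $\eps$ and $\theta'>\theta$ with $(1-\eps)^2\ge\theta'$. Put $p=\frac1{4s}$, and use only the times up to $\tau_1t$, with $\tau_1$ small and $c=\tau_1^{p-1/2}$. As $t\to\infty$, both $\sup_{[0,\tau_1t]}|\xi|$ and the largest leftward displacement on the road are of exact order $(\tau_1t)^p$ in probability, by {\bf Claim \ref{c7}} and scaling. For large $t$, the leftward displacement required in $E_t$ is at most $2p\,\tau_1^{1/2}(\tau_1t)^p$. The displacement allowed by the new condition is $\frac12\tau_1^{-1/2}(\tau_1t)^p$. So for $\tau_1$ small, the modified event has probability at least $1-\eps$ for all large $t$. The induction then goes through with this value of $c$.
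\end{proof}

\end{document}
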